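\documentclass[aps,prl,twocolumn]{revtex4-2}
\usepackage{amsmath}
\begin{document}
\title{Minima of the Wilson line potential in the hot standard model,\\
and bounds on their lifetimes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We prove that at every local minimum of the one loop potential for the
thermal Wilson line in the standard model, the color and weak Wilson lines
lie in the center of their groups. This shows that the known list of
metastable states is complete. The proof gives a criterion for $SU(N)$ with
fundamental matter of any mass, which is sharp for $SU(2)$. We then bound
the least bounce action with no assumption about the tunneling path. One
state lasts from the Planck scale to the electroweak scale in every decay
channel. For the other, the action at the electroweak scale is at most about
$1/200$ of that along hypercharge. The electromagnetic remnant of either
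state decays well before the $QCD$ transition.
\end{abstract}
\maketitle

At a temperature $T$ the eigenvalues of the Wilson line,
$\Omega={\cal P}\exp(ig\int_0^{1/T}A_0\,d\tau)$, are gauge invariant phases,
for which thermal fluctuations generate a potential \cite{gpy}. With quarks
present, the nontrivial $Z(3)$ vacua of the color group become metastable
\cite{do}. In $QCD$ alone they would decay at a temperature of about
$10$~TeV \cite{ikr}.

Korthals Altes, Lee, and Pisarski \cite{klp} computed the potential for all
four phases of the standard model. They found two metastable states, $t_1$
and $t_2$, on the hypercharge axis. Taking the bounce to stay on that axis,
they obtained actions of $82.4/g'^3$ for $t_1\to t_2$ and $1816/g'^3$ for
$t_2\to0$. They concluded that both states reach the electroweak transition,
and leave behind a photon condensate which lasts until the $QCD$ transition.

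Bronoff, Dvali, Farakos, and Korthals Altes \cite{bdfk} found numerically
that there are no other minima, and adopted as a working hypothesis that
minima always lie in the center of the group. They also computed bounces to
the true vacuum, including one from $t_2$ which moves in color. These were
quoted in terms of a single coupling, and again the states were judged to be
very long lived. Recently Xu \cite{xu} listed the minima for each global form
of the gauge group, with the exact value $t_1=9/7$, and stated without proof
that the list is exhaustive. A lifetime, however, is set by the bounce of
{\it least} action, and computing particular bounces cannot show that a state
survives.

In this Letter we prove the hypothesis of ref.~\cite{bdfk} for the standard
model, and show by example that it does not hold for every gauge theory. Our
main result is that for all values of the couplings $g'$, $g$, and $g_s$, the
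least bounce actions in the full space of four phases obey
\begin{align}
S(t_1)&\ge\min\left(\frac{7.4}{g'^3},\ \frac{48}{g^3},\
\frac{253}{g_s^3}\right),\label{low}\\
S(t_2)&\le\frac{315}{g_s^3}.\label{up}
\end{align}
The first bound is enough for $t_1$ to reach the electroweak scale. Below
that scale, with five light quarks, we show that every metastable state has
$S\le225/g_s^3$. This is too small for any of them to reach the $QCD$
transition.

These are statements about the action used in ref.~\cite{klp}, with the
classical kinetic term and the one loop potential. We do not settle whether
its metastable points are physical states in real time \cite{crit}. If the
circle is taken to be spatial, with antiperiodic fermions, that difficulty is
absent \cite{spatial}, and the same actions govern vacuum decay in $2+1$
dimensions.

Write the color eigenvalues of $\Omega$ as $e^{2\pi ia_j}$, with
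$a_1+a_2+a_3=0$, and the weak eigenvalues as $e^{\pm i\pi s}$. A field with
hypercharge $Y$ acquires the phase $e^{2\pi iYt}$. We measure the size of the
color phases by $q\ge0$, where $\sum a_j^2=2q^2/3$. Bosons and fermions
contribute through two even, nonnegative, $C^2$ functions of period one,
\begin{align*}
v(x)&=x^2(1-x)^2,& 0\le x&\le1,\\
f(x)&=\tfrac1{16}-v(x+\tfrac12)=\tfrac12x^2-x^4,& |x|&\le\tfrac12 .
\end{align*}
In units of $\pi^2T^4$ the potential of ref.~\cite{klp} is
\begin{align}
{\cal V}={}&G+\tfrac43v(s)+2f(t)+2\sum_{j,x}f(a_j+x)\nonumber\\
&+\sum_\pm\left[\tfrac23v\!\left(\tfrac{t\pm s}2\right)
+2f\!\left(\tfrac{t\pm s}2\right)\right].\label{V}
\end{align}
Here $G=\frac43\sum_{i<j}v(a_i-a_j)$ is due to the gluons, and $x$ runs over
the four quark phases $-t/3$, $2t/3$, and $t/6\pm s/2$. The potential is
even, and has a $Z(6)$ symmetry generated by
$a\to a+(\frac13,\frac13,-\frac23)$, $s\to s+1$, $t\to t+1$.

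To locate the minima we vary one nonabelian group at a time. For $SU(N)$,
with phases $b_i$ summing to zero, the potential is $4/3$ times
\begin{align*}
F&=\sum_{i<j}v(b_i-b_j)+\sum_iW(b_i),\\
W(b)&=\int f(b+x)\,d\mu(x)+\tfrac12\int v(b+x)\,d\nu(x).
\end{align*}
The positive measures $\mu$ and $\nu$ record the phases which the fundamental
fields receive from the other groups, or from imaginary chemical potentials.
Their total weights are the number of Dirac fermions, $N_f$, and of complex
scalars, $N_s$. Massive fields are included. A mass $m$ multiplies the $n$th
Fourier coefficient of $f$ or $v$ by
$\frac12y^2K_2(y)=\int_0^\infty\xi e^{-\xi-y^2/4\xi}d\xi$, with $y=nm/T$.
This is an average of Gaussians in $n$, and so only smears $\mu$ or $\nu$
with a probability distribution.

We claim that {\it a stationary point of $F$ with $k\ge2$ distinct
eigenvalues has a direction of strictly negative curvature whenever}
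\begin{equation}
N_f+N_s+2N<12(k-1),\label{crit}
\end{equation}
{\it and also when $N=3$, $N_f=6$, and $N_s=0$.}

To see this, let $\Phi(x)=W(x)+\sum_jv(x-b_j)$. Order the distinct phases
around the circle as $\beta_1<\dots<\beta_k<\beta_{k+1}=\beta_1+1$, with gaps
$\ell_m=\beta_{m+1}-\beta_m$. Move one phase at $\beta_m$ and one at
$\beta_{m+1}$ by equal and opposite amounts. Since
$v''(\ell)=2-12\ell(1-\ell)$, the second derivative of $F$ is
\[
Q_m=\Phi''(\beta_m)+\Phi''(\beta_{m+1})-24\ell_m(1-\ell_m).
\]
At a stationary point all $\Phi'(\beta_m)$ are equal, so $\Phi''$ integrates
to zero over each gap. On the $m$th gap define
$\chi(x)=(x-\beta_m)(\beta_{m+1}-x)/\ell_m^2$. Two integrations by parts give
\[
\sum_m\frac{Q_m}{\ell_m}=\oint\chi\,\Phi''''\,dx-24(k-1).
\]
Now $0\le\chi\le\frac14$, the mean of $\chi$ is $\frac16$, and
$\chi(b_j)=0$. On the circle $v''''=24[1-\delta(x)]$. Thus a term $v(x-y)$ in
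$\Phi$ contributes $24[\frac16-\chi(y)]\le4$ to the integral, and a term
$f(x-y)$ contributes $24[\chi(y+\frac12)-\frac16]\le2$. Hence
\[
\sum_m\frac{Q_m}{\ell_m}\le2\,[N_f+N_s+2N-12(k-1)],
\]
and under (\ref{crit}) some $Q_m$ is negative.

For $N=3$, $N_f=6$, $N_s=0$ this leaves only $k=2$, say $b_2=b_3$, where the
right hand side vanishes. Suppose the Hessian were nonnegative. Then
$(1,-1,0)$ and $(1,0,-1)$ would be null vectors, and so the Hessian would
vanish. Equality also requires $\chi=\frac14$ at every cusp of $W$. The cusps
then lie at the midpoints of the two gaps, and by reflection
$W''(b_1)=W''(b_2)$. But in that case the second derivative along $(0,1,-1)$
exceeds that along $(1,-1,0)$ by $36\ell_1(1-\ell_1)>0$. This contradiction
proves the claim.

For $SU(2)$ without scalars (\ref{crit}) reads $N_f<8$, and this is sharp.
Take $SU(2)\times U(1)$, with half of the doublets neutral and half with unit
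charge, and let $y$ be the $U(1)$ phase. The identity
$v(2x)=8[v(x)-f(x)]$ gives $F=(1-N_f/8)\,v(s)$, plus a constant, at
$y=\frac12$. The point $s=y=\frac12$ is stationary, with Hessian
${\rm diag}(N_f/8-1,\,N_f/4)$. With ten doublets it is a metastable state
outside the center.

In the standard model the weak group has $N_f=6$ and $N_s=1$, while color has
$N_f=6$ and $N_s=0$. Both are covered, so at any local minimum both Wilson
lines are central. By $Z(6)$ we may then set $a=s=0$. The remaining function
$V(t)$ is even with period six. With $x_+=\max(x,0)$, on $[0,3]$ we have
\begin{align*}
p\equiv27V'={}&198t-27t^2-371t^3+648(t-\tfrac12)_+^2\\
&+576(t-\tfrac34)_+^2+162(t-1)_+^2\\
&+720(t-\tfrac32)_+^2-54(t-2)_+^2\\
&+576(t-\tfrac94)_+^2+648(t-\tfrac52)_+^2 .
\end{align*}
On $(0,\frac12]$ and $[2,\frac94]$, $p$ is concave and positive. On
$[\frac12,1]$ and $[\frac94,\frac52]$ it decreases, since each piece of $p'$
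has negative discriminant. On $[1,\frac32]$ it equals
$-(7t-9)(53t^2-126t+72)$. On $[\frac32,2]$ it falls from $-27/8$ to a single
minimum and then rises to $20$. On $[\frac52,3)$ it equals
$(3-t)(371t^2-2136t+3006)<0$. The minima of $V$ are therefore $0$,
$t_1=9/7$, $t_2=1.74843\ldots$, and $3$, where
$371t_2^3-2079t_2^2+3798t_2=2268$.

By Weyl symmetry the Hessian on the axis is diagonal, and isotropic in color,
with
\begin{align*}
\partial_s^2{\cal V}&=\tfrac83+\tfrac13v''(\tfrac t2)+f''(\tfrac t2)
+3f''(\tfrac t6),\\
\partial_q^2{\cal V}&=\tfrac{16}3+\tfrac43\left[f''(\tfrac t3)
+f''(\tfrac{2t}3)+2f''(\tfrac t6)\right].
\end{align*}
These equal $3.23$ and $5.93$ at $t_1$, and $3.65$ and $4.73$ at $t_2$. At
$t=3$ the first is $-17/3$. Up to $Z(6)$, then, the local minima of
(\ref{V}) are exactly $0$, $\pm t_1$, and $\pm t_2$, which is the list of
refs.~\cite{klp,xu}.

We turn to tunneling. With lengths in units of $2/T$, the action relative to
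a false vacuum is $S=8\pi^2(K+U)$, where
\begin{align*}
K&=\int d^3x\left[\frac{(\nabla t)^2}{2g'^2}+\frac{(\nabla s)^2}{2g^2}
+\sum_j\frac{(\nabla a_j)^2}{g_s^2}\right],\\
U&=\int d^3x\,({\cal V}-{\cal V}_{\rm false}).
\end{align*}
The phases are taken as real fields which tend to the false vacuum at
infinity. If $U<0$, the maximum of $S$ under dilatations is
\begin{equation}
\widehat S=8\pi^2\left(\frac{4K^3}{27|U|}\right)^{1/2}.\label{hat}
\end{equation}
Every bounce has $K=-3U$, and so $S=\widehat S$. Conversely, for a bounded
$C^1$ potential with a local minimum which is not global, the infimum of $K$
at fixed $U<0$ is attained \cite{bl}, and a dilatation turns the minimizer
into a bounce \cite{cgm,bl}. Thus the least bounce action is the infimum of
$\widehat S$ over all configurations with $U<0$.

Lower bounds on bounce actions were obtained from the shape of the potential
in ref.~\cite{lower}, and we use the same idea. Put $\delta=t-9/7$, and
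\[
z^2=7\delta^2+2s^2,\qquad\rho^2=z^2+\tfrac89q^2 .
\]
With $V_1=V(t_1)=1353/1372$, we show below that for {\it all} values of the
four phases,
\begin{equation}
V_1-{\cal V}\le\rho^6.\label{key}
\end{equation}
Since $\rho$ is a Euclidean norm on field space,
$\int(\nabla\rho)^2\le2\gamma K$, where
$\gamma=\max(7g'^2,2g^2,\frac23g_s^2)$. The sharp Sobolev inequality
\cite{sob} then gives
\[
-U\le\int\rho^6\le\frac{16}{27\pi^4}\left[\int(\nabla\rho)^2\right]^3
\le\frac{16(2\gamma K)^3}{27\pi^4}.
\]
Hence $\widehat S\ge\sqrt2\,\pi^4\gamma^{-3/2}$, which implies (\ref{low}).
Nothing is assumed about the path, the symmetry of the bounce, or the final
state.

Because ${\cal V}\ge0$ and $V_1<1$, it is enough to prove (\ref{key}) for
$\rho<1$. From $\sum a_j=0$ we have $|a_j|\le2q/3$,
$|\sum a_j^3|=3|a_1a_2a_3|\le2q^3/9$, and $\sum a_j^4=2q^4/9$. The three
differences $d=a_i-a_j$ satisfy $|d|\le2q/\sqrt3$, $\sum d^2=2q^2$, and
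$\sum d^4=2q^4$, so $\sum|d|^3\le2q^3$ by the Schwarz inequality. For
$|x|\le2$,
\begin{equation}
v(x)=x^2(1-|x|)^2-4(|x|-1)_+^3.\label{vext}
\end{equation}
In particular $G\ge\frac83q^2(1-q)^2$ if all $|d|\le1$. We use a polynomial
bound for $q\le\frac12$, and a Fourier series for $q>\frac12$.

Let $q\le\frac12$. The inequality $f(x)\ge x^2/2-x^4$ holds for every real
$x$. We apply it with the lepton phases written as $\frac27+\delta$ and
$-\frac5{14}+\frac{\delta\pm s}2$, and the quark phases as
$-\frac37-\frac\delta3$, $-\frac17+\frac{2\delta}3$, and
$\frac3{14}+\frac\delta6\pm\frac s2$. Expanding,
\[
{\cal V}-V_1\ge\delta^2B_t+s^2B_s+q^2B_q-\epsilon,
\]
where
\begin{align*}
B_t={}&\tfrac{13}{42}-\tfrac89\delta-\tfrac{371}{108}\delta^2,\\
B_s={}&\tfrac43(1-|s|)^2-\tfrac{11}{12}s^2+\tfrac{83}{294}
+\tfrac87\delta-\tfrac32\delta^2,\\
B_q={}&\tfrac83(1-q)^2-\tfrac{16}9q^2
-\tfrac{16}9\left|\tfrac17-\tfrac23\delta\right|q\\
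&+\tfrac{44}{147}-\tfrac{40}{21}\delta-\tfrac{44}9\delta^2-4s^2 .
\end{align*}
The term $\epsilon=\frac13(\delta+|s|-\frac57)_+^3$ comes from using
(\ref{vext}) for the Higgs field. Since $z<1$, it is less than
$3\times10^{-4}$, and it vanishes unless $|s|>\frac13$.

The function $B_q$ is smallest at $q=\frac12$. Using $|\delta|<\frac37$ and
$\frac{40}{21}\delta_+\le\frac4{21}+\frac{100}{21}\delta^2$, we find
$B_q\ge0.2-1.4z^2-1.2s^2$. Also
\[
\rho^6\ge343\delta^6+s^2(294\delta^4+8s^4)+\tfrac83z^4q^2 .
\]
Adding these, and using $1.2q^2\le0.3$,
\begin{align*}
{\cal V}-V_1+\rho^6\ge{}&\delta^2\,[B_t+343\delta^4]\\
&+s^2\,[B_s-0.3+8s^4+294\delta^4]\\
&+q^2\,[0.2-1.4z^2+\tfrac83z^4]-\epsilon .
\end{align*}
The third bracket has negative discriminant. So does the first, after using
$\frac89|\delta|\le0.1+2\delta^2$. In the second, the terms in $s$ sum to at
least $0.27$, as is seen by splitting at $|s|=\frac12$. Those in $\delta$ sum
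to at least $-0.2$, by splitting at $|\delta|=0.14$, and the constants exceed
$-0.02$. This bracket is thus at least $0.05$, and $0.05s^2\ge\epsilon$. This
proves (\ref{key}) for $q\le\frac12$.

Now let $q>\frac12$, so that $z<0.882$, $|\delta|<\frac13$, and
$q^2<\frac98$. For the gluons we use
\begin{equation}
G\ge0.23-0.27q^2.\label{glue}
\end{equation}
This is trivial for $q\ge0.923$. For smaller $q$ at most one $|d|$ exceeds
one, by less than $0.066$, so by (\ref{vext})
$G\ge\frac83q^2(1-q)^2-0.002$. The function $\frac83q^2(1-q)^2+0.27q^2$ is
above $0.234$ both at $q=\frac12$ and at its one interior minimum,
$q=(3+\sqrt{0.19})/4$, and (\ref{glue}) follows.

For the matter fields we insert, with $\kappa=3/\pi^4$,
\begin{align*}
v(x)&=\tfrac1{30}-\kappa\sum_{n\ge1}n^{-4}\cos2\pi nx,\\
f(x)&=\tfrac7{240}+\kappa\sum_{n\ge1}(-1)^nn^{-4}\cos2\pi nx .
\end{align*}
Let $c=\cos\pi t$, $c'=\cos\pi s$, $A=c+c'$, and
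$R=\sum_j\cos2\pi(a_j+t/6)$. The constant terms add up to
$\frac78+\frac2{45}$, and the first harmonics to
$-\kappa[4c^2-2+\frac{16}3cc'+4AR]$. The second harmonic of the quarks is at
most $\frac32\kappa(c^2+\sin^2\pi s)$ in magnitude. Its second piece is less
than the term $\frac43v(s)$ in (\ref{V}), since $\sin^2\pi s\le16v(s)$. All
other harmonics together are bounded by
$\kappa[\frac{22}3(\zeta(4)-1)+24(\zeta(4)-\frac{17}{16})]<0.03325$.
Altogether,
\begin{equation}
V_1-{\cal V}\le0.0384+\kappa\left[\tfrac16c^2+\tfrac{16}3cA+4AR\right]-G.
\label{four}
\end{equation}

To bound $R$, write it as ${\rm Re}(e^{i\theta}\omega)$, with
$\theta=\pi t/3$ and
\[
\omega=\sum_je^{2\pi ia_j}=4\prod_j\cos\pi a_j-1-4i\prod_j\sin\pi a_j .
\]
The product of cosines is at least $-\frac18$, as the angles sum to zero. It
is also less than $\frac58$. If all $|a_j|\le\frac12$ it is at most
$e^{-\pi^2q^2/3}<0.44$; otherwise one factor has magnitude below $0.61$,
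because $|a_j|<0.708$. So $|{\rm Re}\,\omega|\le\frac32$. From
$|\sin x|\le|x|e^{-x^2/6}$, valid for $|x|\le\pi$,
\[
|{\rm Im}\,\omega|\le\tfrac{8\pi^3}{27}\,q^3e^{-\pi^2q^2/9}\le3.77q^2 .
\]
In our range $\cos^2\theta<0.3$, so that
$|c|=|\cos3\theta|\ge1.8|\cos\theta|$. Hence $|R|\le\frac56|c|+3.77q^2$, and
the bracket in (\ref{four}) is at most
\begin{equation}
\tfrac16+\tfrac{26}3(cA)_++15.08\,|A|\,q^2.\label{br}
\end{equation}

It remains to bound $A$. We have $A\le1+c\le0.377+\pi|\delta|$, and
$-A\le1-c'\le2.28|s|$. For $z<0.882$ these give
\[
|A|\le0.38+1.19z .
\]
Where $c\le0$ the function $-\cos\pi t$ is concave, so
$-c\le0.6235+2.457|\delta|$. Together with $-c'\le-1+\pi^2s^2/2$ and
$2.457|\delta|\le0.0874+17.28\delta^2$, this yields
\[
(cA)_+\le2.47\,(z^2-0.117)_+ .
\]
The same bound holds where $c>0$. There $z^2>9/28$, so the right hand side
exceeds $\frac12$, while $c<0.366$ and $cA<\frac12$.

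Combining these with (\ref{glue}), (\ref{four}), and (\ref{br}),
\[
V_1-{\cal V}\le-0.186+0.66\,(z^2-0.117)_++\lambda\,(\rho^2-z^2),
\]
where $\lambda=0.503+0.622z$. For any $\rho$,
$\lambda\rho^2-\rho^6\le2(\lambda/3)^{3/2}$. This is convex in $z$, and from
its values at the ends of $[0,0.882]$ it lies below $0.1374+0.315z$. Therefore
\begin{align*}
{\cal V}-V_1+\rho^6\ge{}&0.0486-0.315z+0.503z^2+0.622z^3\\
&-0.66\,(z^2-0.117)_+ .
\end{align*}
The right hand side is the smaller of two cubics. Their minima for $z\ge0$
lie at $z\simeq0.22$ and $z\simeq0.50$, and exceed $0.010$ and $0.006$. This
completes the proof of (\ref{key}), and so of (\ref{low}).

For cosmology we keep the criterion of ref.~\cite{klp}, that a state decays
once $S<4\ln(m_{\rm Pl}/T)$, and evaluate the couplings at the scale $T$. At
$160$~GeV this threshold is $155.5$. With $g'=0.359$, $g=0.65$, and
$g_s=1.17$, the three entries in (\ref{low}) are about $160$, $175$, and
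$158$. As $T$ rises, $g$, $g_s$, and the threshold all fall. Although $g'$
grows, $g'^3\ln(m_{\rm Pl}/T)$ also falls under one loop running. By this
criterion, no channel lets $t_1$ decay between the Planck scale and
$160$~GeV.

An upper bound needs only one configuration in (\ref{hat}). We hold the
electroweak phases fixed and take $a=(-q/3,-q/3,2q/3)$, with $0\le q\le1$. If
$n_x$ Dirac flavors have phase $x\in[0,\frac12]$, then exactly
\[
{\cal V}-{\cal V}_{\rm false}=c_2q^2-c_3q^3+c_4q^4
+\tfrac{128}{81}\sum_xn_x(q-q_x)_+^3,
\]
where $q_x=\frac34-\frac32x$, and
\begin{gather*}
c_2=\tfrac83+\tfrac49\sum n_x(1-12x^2),\\
c_3=\tfrac{16}3+\tfrac{32}{27}\sum n_x\,x,\qquad
c_4=\tfrac83-\tfrac8{27}\sum n_x .
\end{gather*}
If instead all phases lie in $[-\frac12,0]$, we reverse the sign of $a$ and
use $|x|$. For the radial profile $q=e^{-r^2}$ one has
$K=\pi^{3/2}/(\sqrt2\,g_s^2)$ and $U=-\pi^{3/2}\Delta$, with
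\[
\Delta=\frac{c_3}{3^{3/2}}-\frac{c_2}{2^{3/2}}-\frac{c_4}8
-\frac{128}{81}\sum_xn_xJ(q_x).
\]
Here $J(y)=\pi^{-3/2}\int d^3x\,(e^{-r^2}-y)_+^3$. With $L=-\ln y$,
\begin{align*}
J(y)={}&\frac{{\rm erf}\sqrt{3L}}{3^{3/2}}
-\frac{3y\,{\rm erf}\sqrt{2L}}{2^{3/2}}+3y^2\,{\rm erf}\sqrt L\\
&-\tfrac13\,y^3(11+4L)\sqrt{L/\pi}.
\end{align*}
Whenever $\Delta>0$, (\ref{hat}) gives
\begin{equation}
S\le\frac{100.7}{g_s^3\sqrt\Delta}.\label{trial}
\end{equation}
The first entry of Table~\ref{tab} then proves (\ref{up}).

\begin{table}[b]
\caption{Input to (\ref{trial}). The values of $J$ are rounded up, and those
of $\Delta$ down.}
\label{tab}
\begin{ruledtabular}
\begin{tabular}{ccccccc}
state&$x$&$n_x$&$J(q_x)$&$c_2$&$c_3$&$\Delta$\\\hline
$t_2$&$1-t_2/3$&$3/2$&.0955&2.3628&7.4055&.1027\\
&$t_2/6$&3&.0285&&&\\
&$2t_2/3-1$&$3/2$&.0061&&&\\\hline
$u=63/58$&$21/58$&3&.0578&1.9797&7.2746&.2017\\
&$8/29$&2&.0241&&&\\\hline
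$u=27/22$&$9/22$&3&.0889&2.1267&7.4343&.1097\\
&$2/11$&3&.0077&&&\\
\end{tabular}
\end{ruledtabular}
\end{table}

The reason that $t_2$ is fragile is simple. By $Z(6)$, the end of this path
is equivalent to $t=t_2-2\simeq-0.25$, next to the true vacuum. This is the
route found in ref.~\cite{bdfk}, where its action is given as
$2.64\,(4\pi^2/g^3)$. The point of (\ref{up}) is that it holds however small
$g$ and $g'$ are, so that the growth of $g_s$ alone drives the decay, as in
ref.~\cite{ikr}. At $160$~GeV it gives $S(t_2)\le197$, compared with
$3.9\times10^4$ along hypercharge. The bound meets the threshold near
$60$~GeV.

The same mechanism removes the photon condensate. For $m_b\ll T\ll m_W$ there
are five light quarks and three charged leptons. If $u$ is the phase for unit
electric charge,
\[
{\cal V}=G+4f(u)+\sum_j\left[\tfrac83f(a_j+\tfrac{2u}3)
+4f(a_j-\tfrac u3)\right].
\]
By (\ref{crit}) every minimum is central in color. The symmetry
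$a\to a+(\frac13,\frac13,-\frac23)$, $u\to u+1$ then lets us set $a=0$, which
leaves an even function of $u$ with period three. Its derivative is positive
on $(0,\frac12]$, and equals
\begin{align*}
&\tfrac4{81}(3-4u)(116u^2-156u+81)&&\text{on }[\tfrac12,\tfrac34],\\
&\tfrac4{81}(4u-3)(3-2u)(58u-63)&&\text{on }[\tfrac34,\tfrac32].
\end{align*}
The only metastable states are therefore $u=\pm63/58$, which are stable in
color since $c_2>0$. From Table~\ref{tab} and (\ref{trial}),
$S\le225/g_s^3$. At $20$~GeV, where $g_s\simeq1.39$, this is about $84$,
while the threshold is $164$. Whichever state the electroweak transition
leaves behind, it decays long before the $QCD$ transition.

This conclusion does not depend on decoupling the top quark. With six
massless flavors, as in ref.~\cite{klp}, the metastable point is $u=27/22$.
The last entry of the table gives $S\le305/g_s^3$, which is below threshold
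by $60$~GeV.

Several questions remain. We have not found the least actions themselves, and
our bounds do not decide whether $t_2$ tunnels shortly before the electroweak
transition or just reaches it. For $g_s\simeq1$ the corrections from higher
loops may be substantial, and they could exceed the margin in (\ref{low}) at
the lowest temperatures. Finally, (\ref{crit}) applies to matter in the
fundamental representation. Does a similar sum over gaps establish the
hypothesis of ref.~\cite{bdfk} for $SU(5)$ and $SO(10)$?

\end{document}
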